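\documentclass[aps,prl,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\o{\omega}
\def\g{\gamma}
\def\e{\varepsilon}
\def\mb{\bar m}

\begin{document}

\title{Heat conduction in two-dimensional disordered harmonic crystals:\\
dependence on the baths and an exact size law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the size dependence $J\sim1/L^\alpha$ of the heat current in a
two-dimensional harmonic crystal with random masses. Lee and Dhar
reported $\alpha\approx0.59$ for white noise baths, $\alpha\approx0.51$
for correlated noise baths, and $\alpha=3/2$ when the mass is constant
in each column. We prove that the first two exponents must be equal: for
every arrangement of the masses, the two currents agree up to a factor
independent of $L$. For column disorder we prove that the exponent is
$2$, not $3/2$, and we find the amplitude in closed form. For baths whose
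dissipation vanishes as $\o^s$ this exponent becomes $(s+3)/2$. With free
boundaries the same crystal has a finite, nonzero conductivity.
\end{abstract}
\maketitle

\section{Introduction}

Fourier's law requires the heat current through a slab of length $L$,
held between two given temperatures, to fall off as $1/L$. Lattices with
Newtonian dynamics often give $J\sim1/L^\alpha$ with $\alpha\ne1$ instead
\cite{review}, and in few of them is $\alpha$ known with certainty. The
best understood is the harmonic chain with random masses, where the main
results are these. (1) Fixed ends and white noise baths give $\alpha=3/2$
\cite{MI,CL}, as Ajanki and Huveneers proved for masses with a smooth
density \cite{AH}. Baths made of ordered chains give $\alpha=1/2$
\cite{RG}. (2) The exponent varies with the spectrum of the baths. Dhar
argued that $\alpha=1+s/2$ for fixed ends when the dissipation vanishes
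as $\o^s$ at low frequency \cite{D01}.

Much less is settled in two dimensions. Lee and Dhar \cite{LD} simulated
a square lattice with two kinds of mass and found $\alpha=0.59\pm0.01$
for white noise and $\alpha=0.51\pm0.01$ for exponentially correlated
noise. They left open whether the difference survives at large $L$, and
asked how $\alpha$ depends on the baths. They also treated the correlated
disorder of O'Connor and Lebowitz \cite{OL}, in which each column has one
random mass. There they obtained $\alpha=3/2$, by keeping the transverse
mode $q=0$ and from numerics up to $L=512$. For full disorder, Chaudhuri
et al.\ \cite{Ch} later combined larger computations with kinetic
arguments and found a strong dependence on the boundary conditions. None
of these exponents was proved. A recent preprint \cite{OAI} establishes
pure point spectrum for the related planar Anderson model with uniformly
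distributed potential, but it gives no bound uniform in energy and does
not cover two-valued disorder.

A simple count shows what to expect for correlated disorder. A long wave
with transverse wave number $q$ and longitudinal wave number $k$ has a
localization length of order $k^2/\o^4$. This reaches $L$ when $q$ and
$k$ are of order $L^{-1/2}$. Thus about $\sqrt L$ of the $L$ transverse
modes conduct as well as a single chain does, and the current per row
should be of order $L^{-1}L^{1/2}L^{-3/2}=L^{-2}$. The obstacle to a
proof is that the transmission consists of very narrow resonances, which
an average over two-valued masses need not smooth out.

We give three results. Theorem 1 applies to arbitrary masses, including
full disorder. It shows that the exponent depends on the baths only
through $s$, so the two baths of \cite{LD} have the same exponent.
Theorem 2 gives the exact asymptotic current for correlated disorder, for
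every $s$ and every width. Theorem 3 treats free boundaries. We do not
determine the numerical value of $\alpha$ for full disorder.

\medskip
{\bf Definition of model}:
The crystal has $L\ge2$ columns of $W$ sites, with scalar displacements
$x_{ij}$, unit springs and masses $m_{ij}\in[m_-,m_+]$, where $m_->0$. It
is periodic in $j$, and its ends are fixed, $x_{0j}=x_{L+1,j}=0$. The
equations of motion are
\[
M\ddot x=-\Phi x+\text{bath forces},\qquad
(\Phi x)_{ij}=4x_{ij}-x_{i-1,j}-x_{i+1,j}-x_{i,j-1}-x_{i,j+1},
\]
with $M$ the diagonal mass matrix. Each particle of the first or last
column feels a friction $-\int_{-\infty}^t\tilde\g(t-t')\dot x(t')dt'$
and an independent Gaussian noise, which obeys the
fluctuation-dissipation relation at temperature $T_L$ or $T_R$. We
describe a bath by
\[
\Sigma(\o)=i\o\int_0^\infty\tilde\g(t)e^{i\o t}dt,\qquad
\Gamma={\rm Im}\,\Sigma .
\]
We say that it has \emph{index} $s>0$ if $\Sigma$ is continuous with
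$\Gamma>0$ for $\o>0$, if $\Sigma/\o$ is bounded for $\o\ge1$, and if
$\Sigma/\o^s$ has a finite limit with imaginary part $\g_0>0$ as
$\o\to0$. The first two examples below are the baths of \cite{LD}.

{\bf (I)} \emph{White noise}: $\Sigma=i\g\o$, so $s=1$ and $\g_0=\g$.

{\bf (II)} \emph{Exponentially correlated noise}: $\tilde\g=e^{-\g t}$
and $\Sigma=i\o/(\g-i\o)$, so $s=1$ and $\g_0=1/\g$.

{\bf (III)} \emph{Power-law baths}: $\Sigma=-[-i\o/(1-i\o)]^s$ has index
$s$ for $0<s<2$.

Let $P_\ell,P_r$ project on the end columns and let
$\Delta T=T_L-T_R>0$. The steady state current per row is given by the
standard formula \cite{CL,DR}
\begin{equation}
J=\frac{\Delta T}{2\pi W}\int_0^\infty{\cal T}\,d\o,\qquad
{\cal T}=4\Gamma_\ell\Gamma_r\|P_\ell GP_r\|_2^2,\qquad
G=(\Phi-\o^2M-\Sigma_\ell P_\ell-\Sigma_rP_r)^{-1}.
\label{J}
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\|\cdot\|$ will be
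the operator norm. Unless stated otherwise $\Sigma_\ell=\Sigma_r=\Sigma$.
The inverse exists, because a null vector must vanish on the damped
columns and then, by the equations, on all the others. With
$\hat\Gamma=\Gamma_\ell P_\ell+\Gamma_rP_r$ one has
${\rm Im}\,G=G^*\hat\Gamma G$, so
$1+2i\hat\Gamma^{1/2}G\hat\Gamma^{1/2}$ is unitary. In particular
${\cal T}\le W$.

Choose $\Omega\ge1$ so that $8+|\Sigma|\le m_-\o^2/2$ for $\o\ge\Omega$,
and expand $G$ in powers of $(\o^2M)^{-1}$. At least $L-1$ hops are needed
to join the two ends, so
\begin{equation}
{\cal T}(\o)\le CW\o^{-2}4^{-L}\qquad(\o\ge\Omega).
\label{high}
\end{equation}
Throughout, $c$ and $C$ are positive constants independent of $L$ and
$W$, brackets $\la\cdot\ra$ denote expectations, and $\simeq$ means that
the ratio of the two sides tends to one as $L\to\infty$.

\medskip
{\bf White noise and correlated noise}:
We measure the difference between two baths by the hyperbolic distance
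$\rho(\o)$ between $\Sigma$ and $\Sigma'$ in the upper half plane,
\[
\cosh\rho=1+\frac{|\Sigma-\Sigma'|^2}{2\Gamma\Gamma'} .
\]
For example, baths (I) and (II) with $\g=1$ have $\cosh\rho=1+\o^2/2$.

\smallskip\noindent
{\bf Theorem 1.} {\it For every arrangement of the masses and every
$\o>0$,
\begin{equation}
e^{-2\rho}\,{\cal T}\le{\cal T}'\le e^{2\rho}\,{\cal T}.
\label{comp}
\end{equation}
If $W=L$ and the baths have indices $s$ and $s'$, then
\begin{equation}
J'/\Delta T\le C\,(J/\Delta T)^{1/(1+2|s-s'|)},
\label{compJ}
\end{equation}
where $C$ depends only on the baths and on $m_\pm$. In particular
$C^{-1}J_{\rm I}\le J_{\rm II}\le CJ_{\rm I}$.}

\smallskip\noindent
\emph{Proof.} First change the left bath only, and write
$G_{\ell r}=P_\ell GP_r$. The matrix $r'=1+2i\Gamma'G'_{\ell\ell}$ is a
block of a unitary matrix, so $\|r'\|\le1$. The resolvent identity gives
\[
G'_{\ell r}=[1+(\Sigma'-\Sigma)G'_{\ell\ell}]\,G_{\ell r}
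=\frac{(\Sigma-\overline{\Sigma'})+(\Sigma'-\Sigma)r'}{2i\Gamma'}\,
G_{\ell r}.
\]
Now $|\Sigma-\Sigma'|=2\sqrt{\Gamma\Gamma'}\sinh(\rho/2)$ and
$|\Sigma-\overline{\Sigma'}|=2\sqrt{\Gamma\Gamma'}\cosh(\rho/2)$. Hence
$\Gamma'\|G'_{\ell r}\|_2^2\le e^\rho\,\Gamma\|G_{\ell r}\|_2^2$. Changing
the right bath costs a second factor $e^\rho$, and exchanging $\Sigma$
with $\Sigma'$ gives the lower bound in Eq.~(\ref{comp}).

Put $d=|s-s'|$ and $\Delta T=1$. For $\o\le\Omega$ we have
$e^\rho\le C\o^{-d}$. Use ${\cal T}'\le W$ below a frequency $\o_1$,
Eq.~(\ref{comp}) between $\o_1$ and $\Omega$, and Eq.~(\ref{high}) above
$\Omega$. This gives
\[
J'\le\o_1+C\o_1^{-2d}J+C4^{-L}.
\]
The choice $\o_1=J^{1/(1+2d)}$ proves Eq.~(\ref{compJ}), once we show
that $J\ge cL^{-C}$, which absorbs the last term. The matrix element of
$\Phi^{-1}$ between the normalized constant vectors on the two end columns
is $1/(L+1)$, and $\|\Phi^{-1}\|\le CL^2$. When
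$\o^2+|\Sigma|\le cL^{-5}$, the same element of $G$ therefore has modulus
at least $1/(2L+2)$. So ${\cal T}\ge\Gamma^2/(L+1)^2$ for
$\o\le cL^{-5/\min(s,2)}$, and the lower bound on $J$ follows.
\hfill$\square$

\smallskip
By Jensen's inequality, Eq.~(\ref{compJ}) holds also for averages over
any distribution of the masses. Define $\alpha$ as the lower limit of
$-\ln\la J\ra/\ln L$ (the upper limit would do equally well). Then
$\alpha$ is a function of $s$ alone, and it is continuous, since
$\alpha(s)\le(1+2|s-s'|)\,\alpha(s')$. The values $0.59$ and $0.51$ thus
cannot both be asymptotic.

\medskip
{\bf Correlated disorder}:
Now let $m_{ij}=m_i$. The $m_i$ are either independent with a common
nondegenerate distribution, or a uniformly random arrangement of $L/2$
copies of each of two distinct values. Let $\mb$ and $\sigma^2$ be their
mean and variance, and define
\begin{equation}
F(t)=\int_{-\infty}^\infty\frac{dy}{\sqrt{2\pi t}}\,
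\frac{e^{-(y-t)^2/2t}}{1+e^{2y}}
=\int_{-\infty}^\infty\frac{dy}{\sqrt{2\pi t}}\,
\frac{e^{-y^2/2t-t/2}}{2\cosh y}.
\label{F}
\end{equation}

\smallskip\noindent
{\bf Theorem 2.} {\it For a bath of index $s$ and any width $W=W(L)$,
\begin{equation}
\la J\ra\simeq\frac{2\g_0\Delta T}{\pi W}\sum_{q\in(2\pi/W)\mathbb Z}\,
\int_{|q|/\sqrt{\mb}}^\infty d\o\;\o^sk\,
F\Big(\frac{\sigma^2\o^4L}{8k^2}\Big),\qquad k=\sqrt{\mb\o^2-q^2}.
\label{main}
\end{equation}
If $W/\sqrt L\to\infty$, in particular for $W=L$, then
$\la J\ra\simeq a_s\Delta T/L^\alpha$ with $\alpha=(s+3)/2$ and
\begin{equation}
a_s=\frac{\g_0}{2\pi^2\mb^{(s+1)/2}}
\Big(\frac{8\mb^2}{\sigma^2}\Big)^{\alpha}
\int_{-\pi/2}^{\pi/2}\cos^{2\alpha+2}\!\varphi\,d\varphi
\int_0^\infty t^{\alpha-1}F(t)\,dt .
\label{amp}
\end{equation}
For baths (I) and (II) this reads
\begin{equation}
\la J\ra\simeq\frac{10}{\pi}\Big(\ln2+\frac{\pi^2}{24}\Big)
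\frac{\g_0\mb^3}{\sigma^4}\,\frac{\Delta T}{L^2}.
\label{two}
\end{equation}}

For $s=1$ the term $q=0$ of Eq.~(\ref{main}) is of order
$W^{-1}L^{-3/2}$. It dominates only in strips with $W\ll\sqrt L$, and on
a square lattice it carries a vanishing fraction of the current. For the
masses $1$ and $2$ of \cite{LD}, Eq.~(\ref{two}) gives
$\la J\ra\approx190\,\g_0\Delta T/L^2$. The slope $1.5$ seen there is
presumably a transient. At $q=0$ the argument of $F$ is $\o^2L/48$, so at
$L=512$ the relevant frequencies are not yet small.

The proof has five steps. The first three bound the contribution of
localized waves, the fourth computes that of the conducting waves, and
the fifth adds them up. We take independent masses first.

A Fourier transform in $j$ gives ${\cal T}=\sum_q\tau$, where $\tau$ is
the transmission of a chain with pinning $\lambda=2-2\cos q$, and $q$
takes $W$ values in $(-\pi,\pi]$ \cite{OL,LD}. The bounds $\tau\le1$ and
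(\ref{comp}) hold for each chain, with the same proofs. Put $E=\o^2$ and
\[
A_n=\begin{pmatrix}2+\lambda-m_nE&-1\\1&0\end{pmatrix},\qquad
Q_n=A_n\cdots A_1,\qquad
\begin{pmatrix}u_{n+1}\\u_n\end{pmatrix}=Q_n\begin{pmatrix}1\\0\end{pmatrix}.
\]
Then $\tau=4\Gamma^2/|(1,-\Sigma)Q_L(1,\Sigma)^T|^2$ \cite{D01}. With
$\Sigma=\beta+i\Gamma$ and $\det Q_L=1$, this becomes
\begin{equation}
\tau=\frac4{2+\|h'Q_Lh\|_2^2},\qquad
h=\frac1{\sqrt\Gamma}\begin{pmatrix}1&0\\\beta&\Gamma\end{pmatrix},\quad
h'=\frac1{\sqrt\Gamma}\begin{pmatrix}1&-\beta\\0&\Gamma\end{pmatrix}.
\label{tau}
\end{equation}
The $u_n$ are the leading minors of a symmetric tridiagonal matrix. If
they are positive up to some index, then raising the diagonal entries
increases them. We call this Sturm comparison. Finally set
\[
p=\mb E-\lambda,\qquad t=\frac{\sigma^2E^2L}{8p}\quad(p>0),\qquad
t=\infty\quad(p\le0).
\]
Since $p\le\mb E$, we always have $t\ge c\,\o^2L$.

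\medskip
\emph{Step 1: Localization uniform in $q$.} Obtaining growth from a
spectral gap of a unitary representation is an idea of Furstenberg
\cite{Fu}; see \cite{SVW} for quantitative versions. We need the correct
rate at low frequency, including at the band edge $p=0$.

\smallskip\noindent
{\bf Lemma 1.} {\it For $\o\le\Omega$, $\lambda\ge0$ and any $\Sigma$
with $\Gamma>0$,
$\la\tau\ra\le C\exp[-c\min(t,\o^{4/3}L)]$.}

\smallskip\noindent
\emph{Proof.} For $g\in SL(2,\mathbb R)$ let $U(g)f(v)=f(g^{-1}v)$, a
unitary operator on $L^2(\mathbb R^2)$, and put ${\cal A}=\la U(A_1)\ra$.
If $f$ is the indicator of the unit disc, then $(f,U(g)f)\ge\pi/\|g\|$.
For $g=h'Q_Lh$ we have $\tau\le\sqrt\tau\le2/\|g\|$. Therefore
$\la\tau\ra\le2\|{\cal A}^L\|$.

Let $n=\max\{1,\lfloor c_0\min(p^{-1/2},\o^{-4/3})\rfloor\}$, where $c_0$
is small and $p^{-1/2}=\infty$ for $p\le0$. Then $En\le C$,
$E^2n^3\le C$ and $E^2n^2L\ge c\min(t,\o^{4/3}L)$. It suffices to show
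that
\begin{equation}
\|{\cal A}^{2n}\|^2\le1-cE^2n^3 .
\label{gap}
\end{equation}

We first claim that $u_n\ge n/2$ with probability at least $3/4$. This is
trivial for $n=1$. For $n\ge2$ we have $p\le c_0^2/n^2$ and
$En^{3/2}\le c_0^{3/2}$. Suppose first that $p=c_0^2/n^2$. The recursion
gives
\[
u_{j+1}-u_j-1=-\sum_{i\le j}[\,p+E(m_i-\mb)]\,u_i .
\]
Let $y$ be the root mean square of $\max_{j<n}|u_{j+1}-u_j-1|$. The terms
with $m_i-\mb$ form a martingale, so Doob's inequality gives
$y\le(pn^2+2\sigma En^{3/2})(1+y)$. Thus $y\le1/4$ for small $c_0$, and
with probability at least $3/4$ all increments are at least $1/2$. Sturm
comparison extends the claim to smaller $p$.

Take any unit vector $f$ and put $f_j={\cal A}^jf$,
$\eta_j=\|f_j\|^2-\|f_{j+1}\|^2$ and $\eta=1-\|f_{2n}\|^2$. Choose
$0\le i<n$ with $\eta_i+\eta_{i+n}\le\eta/n$. Transfer matrices with
masses $m,m'$ satisfy $A(m)=A(m')S(E(m-m'))$, where
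$S(a)=\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$. So, for
independent $m,m'$,
\[
\eta_j=\tfrac12\big\la\|U(S(E(m-m')))f_j-f_j\|^2\big\ra .
\]
As the distribution is nondegenerate, there are numbers $a_j$ with
$|a_j|\ge c_1E$ and $\|U(S(a_j))f_j-f_j\|\le C\sqrt{\eta_j}$. Also
$\la\|U(Q_n)f_i-f_{i+n}\|^2\ra=\|f_i\|^2-\|f_{i+n}\|^2\le\eta$, and
$-(Q_n)_{12}$ has the distribution of $u_n$. Hence some realization $Q$
of $Q_n$ has both $|Q_{12}|\ge n/2$ and $\|U(Q)f_i-f_{i+n}\|^2\le2\eta$.

Let $l=\lceil4/(c_1En)\rceil$, $g_1=S(a_i)^l$ and
$g_2=Q^{-1}S(a_{i+n})^lQ$. Both $U(g_1)$ and $U(g_2)$ move $f_i$ by at
most
\[
\zeta=C\big(l\sqrt{\eta/n}+\sqrt\eta\,\big)\le C\sqrt{\eta/(E^2n^3)} .
\]
The matrices $g_1,g_2$ are shears, and
$|{\rm tr}\,(g_1-1)(g_2-1)|=l^2|a_ia_{i+n}|Q_{12}^2\ge4$. In a suitable
basis they are therefore
$\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and
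$\left(\begin{smallmatrix}1&0\\b'&1\end{smallmatrix}\right)$ with
$|b|=|b'|\ge2$. In this basis the cone $|v_2|>|v_1|$ and its images under
$g_1^{\pm1}$ are disjoint. One of these three sets carries at most a third
of $\|f_i\|^2$, so the norm of $f_i$ on the cone is at most
$\|f_i\|/\sqrt3+\zeta$. Using $g_2$, the same holds on the cone
$|v_1|>|v_2|$. The two cones fill the plane up to a null set, so
$\zeta\ge(2^{-1/2}-3^{-1/2})\|f_i\|$. Since $\|f_i\|^2\ge1-\eta$, we get
$\eta\ge cE^2n^3$, which is Eq.~(\ref{gap}). \hfill$\square$

\smallskip
Put $\o_0=L^{-7/10}$ and let ${\cal R}$ be the set of $(q,\o)$ with
$\o\ge\o_0$ and $t\le\ln^2L$. By Lemma 1 and Eq.~(\ref{high}), the pairs
outside ${\cal R}$ with $\o\ge\o_0$ contribute less than any power of
$1/L$ to $\la J\ra$.

\medskip
\emph{Step 2: Amplitudes in ${\cal R}$.} We use the usual amplitude and
phase variables \cite{PF}. From now on $k$ is defined by $p=2-2\cos k$.
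In ${\cal R}$ we have $k\le C\o\le CL^{-1/2}\ln L$ and
$kL\ge cL^{1/10}/\ln L$. Let
\[
V_k=\begin{pmatrix}1&0\\\cot k&-1/\sin k\end{pmatrix},\quad
R(k)=\begin{pmatrix}\cos k&\sin k\\-\sin k&\cos k\end{pmatrix},\quad
N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\xi_n=\frac{E(m_n-\mb)}{\sin k}.
\]
Then $V_kA_nV_k^{-1}=R(k)(1-\xi_nN)$. The variance $\nu=\la\xi_n^2\ra$
satisfies $\nu\simeq8t/L$, so $\nu/k\to0$ uniformly in ${\cal R}$. For
any nonzero real solution $u$ of the recursion write
$V_k(u_{n+1},u_n)^T=r_n(\sin\theta_n,\cos\theta_n)^T$. One step gives
\[
(r'/r)^2=1-\xi\sin2\theta+\xi^2\sin^2\theta,\qquad
\theta'=\theta+k+\xi\sin^2\theta+O(\xi^2).
\]
Thus $\la(r'/r)^b\ra=1+O(\nu)$ for each fixed real $b$. For $b=-1$,
\[
\la r/r'\ra=1-\frac\nu{16}
+\nu\Big(\frac{\cos2\theta}4-\frac{3\cos4\theta}{16}\Big)+O(\nu^{3/2}).
\]
The bracket equals $H(\theta)-H(\theta+k)$ for a trigonometric polynomial
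$H$ of degree four with coefficients $O(1/k)$. On average, one step
therefore multiplies $[1+\nu H(\theta)]/r$ by $1-\nu/16+o(\nu)$, the
errors being $O(\nu^{3/2}+\nu^2/k)$. Iterating, we obtain
\begin{equation}
\la(r_n/r_0)^b\ra\le e^{C_b\nu n},\qquad
\la r_0/r_n\ra\le Ce^{-\nu n/32}.
\label{mom}
\end{equation}

On an interval of at least $1/\o$ sites one has the interpolation
inequality
$\sum(\nabla u)^2\le C\o^2\sum u^2+C\o^{-2}\sum(\nabla^2u)^2$, where
$\nabla$ is the lattice difference. In ${\cal R}$ we also have
$|\nabla^2u|\le C\o^2|u|$ and $r^2\le C[u^2+(\nabla u)^2/k^2]$. Hence, on
such an interval,
\begin{equation}
\sum u_n^2\ge c\,(k/\o)^2\sum r_n^2 .
\label{int}
\end{equation}
Return to the solution with $u_0=0$, $u_1=1$, for which $r_0=1/\sin k$.
For all $q$ and $E$ define
\[
\Lambda(E)=\Big(\sum_{n\le L/4}m_nu_n^2\Big)^{-1}.
\]
Let $Y_1$ and $Y_2$ be the sums of $(r_n/r_0)^2$ over $n\le L/(5+5t)$ and
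over $L/10\le n\le L/5$. Eq.~(\ref{int}) gives
$\Lambda\le C\o^2Y_1^{-7/8}Y_2^{-1/8}$. Jensen's inequality and
Eq.~(\ref{mom}) give $\la Y_1^{-7/2}\ra\le C[(1+t)/L]^{7/2}$ and
$\la Y_2^{-1/2}\ra\le CL^{-1/2}e^{-ct}$. By Cauchy--Schwarz,
\begin{equation}
\la\Lambda^2\ra^{1/2}\le C\o^2L^{-1}e^{-ct}\qquad\text{in }{\cal R}.
\label{Lam}
\end{equation}

\medskip
\emph{Step 3: Counting resonances.} Lemma 1 misses the small factor that
comes from the narrowness of the resonances. We recover it by integrating
over frequency. A resonance conducts only if it has weight at both ends
\cite{MI}. As in proofs of localization \cite{vDK}, we use the
independence of the two halves of the chain to show that this is rare.

\smallskip\noindent
{\bf Lemma 2.} {\it Let $0<w\le1$, $w_*=\max(w,\o_0)$ and
$\lambda\le4m_+w_*^2$. For every nonrandom interval $I\subset[w,2w]$,
\[
\Big\la\int_I\tau\,d\o\Big\ra\le
Cw^{s-1}w_*L\,\sup_{\o\in I}\la\Lambda^2\ra^{1/2}.
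\]}

\noindent
\emph{Proof.} We regard $I$ as a closed interval of the variable $E$. By
Eq.~(\ref{comp}), replacing $\Sigma(\o)$ by the constant $i\Gamma$ with
$\Gamma=w^s$ costs a bounded factor. Eq.~(\ref{tau}) then gives
\begin{equation}
\tau\le\frac{4\Gamma^2}{u_{L+1}^2+\Gamma^2u_L^2}.
\label{tauu}
\end{equation}
Let $\phi(E)=\arg(u_{L+1}+i\Gamma u_L)$. The Wronskian identity
$u_{L+1}\partial_Eu_L-u_L\partial_Eu_{L+1}=\sum_{n\le L}m_nu_n^2$ shows
that $\phi$ increases and that $\tau\le4\Gamma\Lambda\,\partial_E\phi$.
Moreover $\phi\in\pi/2+\pi\mathbb Z$ exactly at the eigenvalues of the
undamped chain. The same statements hold for the functions $\tilde\Lambda$
and $\tilde\phi$ defined from the right end.

Remove the site $\lfloor L/2\rfloor$. Call the eigenvalues of the
remaining left piece and the critical points of $\Lambda$ \emph{left
points}, and define \emph{right points} likewise. There are at most
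$Cw_*L$ of them in $I$. For the eigenvalues this follows by min-max
comparison with a chain of masses $m_+$. The critical points are the
zeros of the polynomial $\partial_E(1/\Lambda)$. At $E=0$ its modulus is
at least $c$, since there $u_n\ge1$, $\partial_Eu_n\le0$ and
$\partial_Eu_2=-m_1$. For complex $|E|\le16w_*^2$ we have
$|u_n|\le ne^{Cw_*n}$. By Cauchy's estimate the polynomial is then at
most $e^{Cw_*L}$ for $|E|\le8w_*^2$, and Jensen's formula bounds the
number of its zeros with $|E|\le4w_*^2$.

These points cut $I$ into cells. By interlacing, the interior of a cell
contains at most one eigenvalue of the whole chain. So $\phi$ and
$\tilde\phi$ each increase by at most $2\pi$ on a cell, and
\[
\int_I\tau\,dE\le16\pi\Gamma\sum_{\rm cells}\,
\max_{\rm cell}\,\min(\Lambda,\tilde\Lambda)
=16\pi\Gamma\int_0^\infty n(y)\,dy .
\]
Here $n(y)$ is the number of closed cells containing a point where both
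$\Lambda\ge y$ and $\tilde\Lambda\ge y$. The smallest such point of a
cell is an endpoint of the cell, or a solution of $\Lambda=y$, or a
solution of $\tilde\Lambda=y$. Each point lies in at most two cells.

The left points, the solutions of $\Lambda=y$ and the ends of $I$ number
at most $Cw_*L$, and they are independent of $\tilde\Lambda$. Each of
them therefore satisfies $\tilde\Lambda\ge y$ with probability at most
$\min(1,b^2/y^2)$, where $b=\sup_I\la\Lambda^2\ra^{1/2}$. The same holds
with left and right exchanged. Thus
$\la n(y)\ra\le Cw_*L\min(1,b^2/y^2)$. Integrating over $y$ and using
$d\o=dE/2\o$ completes the proof. \hfill$\square$

\medskip
\emph{Step 4: The conducting waves.} Fix $\delta,t_0>0$. In the region
$\o\ge\delta/\sqrt L$, $t\le t_0$, both $\o$ and $k$ are of order
$L^{-1/2}$. Constants in this step may depend on $\delta$ and $t_0$. Near
a point of the region with $k=k_c$, keep $q$ fixed and parametrize the
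frequency by $k=k_c+x/L$. Let $\chi\ge0$ be smooth and supported in
$(-\pi,\pi)$, with $\sum_n\chi(x+n\pi)=1$.

\smallskip\noindent
{\bf Lemma 3.} {\it Uniformly in this region,
$\pi^{-1}\int\chi(x)\la\tau\ra\,dx\simeq4\Gamma kF(t)$, where the right
side is evaluated at $x=0$.}

\smallskip\noindent
\emph{Proof.} It suffices to treat sequences along which $t$ and the
nonrandom angles below converge. By Eq.~(\ref{comp}), freezing $\Sigma$
at $x=0$ changes $\tau$ by a factor $1+o(1)$. Put $V=V_{k_c}$ and
$\hat Q_n(x)=VQ_nV^{-1}$. Direct calculation shows that
$\sqrt{\sin k_c}\,Vh$ and $h'V^{-1}/\sqrt{\sin k_c}$ both have singular
values $\e^{\pm1/2}$, where
\begin{equation}
\e+\frac1\e=\frac{1-2\beta\cos k_c+|\Sigma|^2}{\Gamma\sin k_c}.
\label{eps}
\end{equation}
We take the root $\e\simeq\Gamma k_c$. Eq.~(\ref{tau}) becomes
\begin{equation}
\tau=\Psi_\e(Z)\equiv
\frac{4\e^2}{z_{11}^2+\e^2(2+z_{12}^2+z_{21}^2)+\e^4z_{22}^2},
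\qquad Z(x)=R(\varphi_1)\hat Q_L(x)R(\varphi_2),
\label{Psi}
\end{equation}
with nonrandom angles $\varphi_1,\varphi_2$ independent of $x$. We first
show that one may let $L\to\infty$ at fixed $\e$, and let $\e\to0$
afterwards.

Let $K(x)=\max_n\|\hat Q_n(x)\|$ and $K=\sup_{|x|\le4}K(x)$. The matrices
$X_n=R(-nk)V_kQ_nV_k^{-1}$ form a martingale, and $V_kV^{-1}\to1$. By
Eq.~(\ref{mom}) and Doob's inequality, every moment of $K(x)$ is bounded
uniformly in $L$ and $x$. A single factor $\hat A_n=VA_nV^{-1}$ obeys
\[
\partial_x\hat A_n=-\frac{2m_n\sin k}{\mb L\sin k_c}\,\hat A_nN .
\]
Differentiating the product gives $\|\partial_x\hat Q_n\|\le CK(x)^3$ and
$\|\partial_x^2\hat Q_n\|\le CK(x)^5$. In particular
$K\le K(0)+C\int_{-4}^4K(x)^3dx$ has bounded moments. The same formula
shows that the first column $z$ of $Z$ satisfies
\[
|\det(z,\partial_xz)|\ge\frac cL\sum_{n\le L}u_n^2\ge cK^{-2},
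\]
where $u$ is the corresponding solution, with $r_0=1$, and we used
Eq.~(\ref{int}). Therefore $|z_{11}|+|\partial_xz_{11}|\ge cK^{-5}$.

Consider $I_\e=\e^{-1}\int\chi\Psi_\e(Z)\,dx$ for $\e\le1$. The support
of $\chi$ splits into at most $CK^{10}$ intervals, on each of which
either $|z_{11}|$ or $|\partial_xz_{11}|$ stays above $cK^{-5}$. Since
$\Psi_\e/\e\le4\e/(z_{11}^2+\e^2)$, it follows that $I_\e\le CK^C$. For
bounded $K$, the zeros of $z_{11}$ are uniformly simple and separated,
and $|z_{11}|$ is uniformly positive away from them. Each zero then
contributes a Lorentzian, so
\begin{equation}
\lim_{\e\to0}I_\e=\sum_{x:\,z_{11}(x)=0}
\frac{4\pi\chi(x)}{|\partial_xz_{11}|\,(2+z_{12}^2+z_{21}^2)^{1/2}},
\label{lor}
\end{equation}
uniformly for bounded $K$. With the moment bounds on $K$, this shows that
$\la I_\e\ra$ converges as $\e\to0$, uniformly in $L$.

Now fix $\e$ and $x$. With $\theta=(n-1)k$, the Pauli matrices
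$\sigma_1,\sigma_3$, and
$\Theta=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
\[
X_n-X_{n-1}=-\tfrac12\xi_n\,
(\Theta+\sigma_1\cos2\theta-\sigma_3\sin2\theta)\,X_{n-1}.
\]
We have $L\nu\to8t$, $k\to0$ and $kL\to\infty$, so the oscillating terms
in the covariances average to zero. By the Lindeberg invariance
principle, the three driving sums converge to independent Brownian
motions. When martingales with uniformly bounded jumps converge in law,
the solutions of the linear equations they drive converge jointly with
them \cite{KP}. Hence $X_L$ converges in law to the value at time $t$ of
the solution of the It\^o equation
\begin{equation}
dX=(\sqrt2\,\Theta\,db_0+\sigma_1db_1+\sigma_3db_2)\,X,\qquad X(0)=1,
\label{sde}
\end{equation}
with independent standard Brownian motions $b_0,b_1,b_2$. This is the
known weak disorder limit of transfer matrices; compare \cite{KVV}. The
law of $X(t)$ is invariant under conjugation by rotations. For the length
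$r$ of its first column, It\^o's formula gives $d(r^2)=2r^2db+4r^2dt$
with a standard Brownian motion $b$. So $\ln r$ is Gaussian, with mean
and variance $t$.

Up to a vanishing error, $Z(x)=R(\varphi_1+k_cL+x)X_LR(\varphi_2)$. The
function $\Psi_\e$ is bounded, continuous and even. The choice of $\chi$
therefore gives
\begin{equation}
\lim_{L\to\infty}\frac1\pi\int\chi\,\la\Psi_\e(Z)\ra\,dx=
{\cal F}(\e,t)\equiv\frac1\pi\int_0^\pi
\big\la\Psi_\e\big(R(\theta)X(t)\big)\big\ra\,d\theta .
\label{calF}
\end{equation}
Finally apply the argument of Eq.~(\ref{lor}) to $R(\theta)X(t)$. Its
entry $z_{11}$ has one zero per period $\pi$, at which
$|\partial_\theta z_{11}|=|z_{21}|=r$ and $|z_{12}|=1/r$. Thus
${\cal F}(\e,t)/\e\to\la4/(1+r^2)\ra=4F(t)$ as $\e\to0$. \hfill$\square$

\medskip
\emph{Step 5: Proof of Theorem 2.} Put
${\cal N}=L^{-1-s/2}(1+W/\sqrt L)$. The sum in Eq.~(\ref{main}) is at
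least $c{\cal N}$, as the terms with $|q|\le L^{-1/2}$ show. We estimate
the parts of $\sum_q\int\la\tau\ra\,d\o$ on this scale.

Consider $\o\le\o_0$. Eqs.~(\ref{comp}) and (\ref{tauu}) give
$\tau\le C\o^{2s}/u_{L+1}^2$. If $\lambda\ge2m_+\o_0^2$, Sturm comparison
gives $u_{L+1}\ge e^{c\o_0L}$, so these modes are negligible. At most
$C(1+W\o_0)$ modes remain. For them, comparison with the constant mass
$m_+$ gives $u_n\ge n/2$ for $n\le c/\o$. Frequencies below $c/L$
therefore contribute at most $CL^{-1-2s}$ per mode. Above $c/L$ we have
$\Lambda\le C\o^3$. Lemma 2, summed over dyadic intervals, then gives at
most $C\o_0^{s+3}L=CL^{-1.1-0.7s}$ per mode. The total is $o({\cal N})$.

Next consider ${\cal R}$. For fixed $q$, the function $t$ is convex in
$E$ where it is finite. So the part of ${\cal R}$ with $w\le\o\le2w$ and
$t\ge t_0$ consists of at most two intervals, and it is empty except for
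$C(1+Ww)$ modes. By Lemma 2, Eq.~(\ref{Lam}) and $t\ge c\,\o^2L$, it
contributes at most
\[
C(1+Ww)\,w^{s+2}e^{-c(t_0+w^2L)} .
\]
Summing over dyadic $w$ shows that $t\ge t_0$ contributes at most
$Ce^{-ct_0}{\cal N}$. The same bound with $t_0=0$ shows that
$\o\le\delta/\sqrt L$ contributes at most $C\delta^{s+2}{\cal N}$. The
corresponding parts of the sum in Eq.~(\ref{main}) obey the same
estimates, because $F(t)\le e^{-t/2}$.

What remains is the region of Step 4. There $\Gamma\simeq\g_0\o^s$ and
$k^2\simeq p\simeq\mb\o^2-q^2$. Cover it by the translates of $\chi$, on
each of which $d\o/dx$ is constant up to a factor $1+o(1)$. For each $q$
only a bounded number of translates meet the boundary, and they contribute
$o({\cal N})$ in all. Apply Lemma 3 and let $L\to\infty$, then
$\delta\to0$ and $t_0\to\infty$. This proves Eq.~(\ref{main}) for
independent masses.

The ensemble with exactly $L/2$ masses of each kind is the independent
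ensemble conditioned on an event of probability at least $c/\sqrt L$.
This factor is harmless where Lemma 1 was used. On any set of at most
$(1-\eta)L$ columns, the conditioned law has a density bounded by
$C_\eta$ with respect to the independent law. Each event counted in
Lemma 2 involves at most $3L/4$ columns, so the bounds obtained from it
persist. So do the moment bounds on $K$, since $K$ is at most the product
of the corresponding quantities for the two halves.

It remains to check Eq.~(\ref{calF}) in this ensemble. The last $\eta L$
columns multiply $X$ by a matrix whose mean square distance from $1$ is
$O(\eta)$. By the local central limit theorem, the density of the other
columns tends to a bounded continuous function of $b_0((1-\eta)t)$. By
It\^o's formula, $e^{-\sqrt2b_0\Theta}X$ solves an equation driven only
by a rotated copy of $(b_1,b_2)$, and this copy is independent of $b_0$.
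The integral over $\theta$ in Eq.~(\ref{calF}) absorbs the rotation
$e^{\sqrt2b_0\Theta}$, so reweighting $b_0$ has no effect. Letting
$\eta\to0$ gives Eq.~(\ref{calF}), and hence Eq.~(\ref{main}).

When $W/\sqrt L\to\infty$, the sum $W^{-1}\sum_q$ in Eq.~(\ref{main})
becomes $\int dq/2\pi$. Substitute $q=\sqrt{\mb}\,\o\sin\varphi$. Then
$k=\sqrt{\mb}\,\o\cos\varphi$, $dq=k\,d\varphi$ and
$t=\sigma^2\o^2L/(8\mb\cos^2\varphi)$, and changing variables from $\o$
to $t$ gives Eq.~(\ref{amp}). For $s=1$ the angular integral is
$5\pi/16$. Since
$\int_0^\infty t\,(2\pi t)^{-1/2}e^{-y^2/2t-t/2}dt=(1+|y|)e^{-|y|}$,
Eq.~(\ref{F}) gives
\[
\int_0^\infty tF(t)\,dt=2\int_0^\infty\frac{1+y}{e^{2y}+1}\,dy
=\ln2+\frac{\pi^2}{24}.
\]
This proves Eq.~(\ref{two}). \hfill$\square$

\medskip
{\bf Free boundaries}:
Removing the springs that tie the end columns to the walls amounts, for
white noise, to setting $\Sigma=1+i\g\o$. The resonances are then broad,
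and the current has the size dependence required by Fourier's law.

\smallskip\noindent
{\bf Theorem 3.} {\it For independent column masses, $W=L$, free
boundaries and white noise baths, $\la J\ra\simeq\kappa\,\Delta T/L$,
where $0<\kappa<\infty$ and, with ${\cal F}$ as in Eq.~(\ref{calF}),
\[
\kappa=\frac{\mb^{3/2}}{\pi^2\sigma^2}\int_{-\pi/2}^{\pi/2}d\varphi\,
\cos^3\!\varphi\int_0^\infty dt\;
{\cal F}\Big(\frac{\sqrt{\mb}\cos\varphi}{\g},\,t\Big).
\]}

\noindent
\emph{Proof.} For $\o\le\o_0$, the modes with $\lambda<2m_+\o_0^2$
contribute $O(\o_0^2)=o(1/L)$ to $J$, because $\tau\le1$. For the other
modes Eq.~(\ref{tau}) gives
$\tau\le\min(1,C\o^{-2}/u_{L+1}^2)$ with $u_{L+1}\ge e^{c\o_0L}$, so they
are negligible. Eq.~(\ref{high}) and Lemma 1 hold unchanged. They remove
the rest of the complement of ${\cal R}$, and give
$\la\tau\ra\le Ce^{-ct}$ in ${\cal R}$. As in Step 5, the parts
$t\ge t_0$ and $\o\le\delta/\sqrt L$ then contribute at most
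$C(e^{-ct_0}+\delta)/L$. In the remaining region Eq.~(\ref{eps}) has the
root $\e\simeq k/(\g\o)$, which stays away from $0$ and $\infty$. So
Eq.~(\ref{calF}) applies directly, and the locally averaged transmission
tends to ${\cal F}(k/\g\o,t)$. The substitution used for Eq.~(\ref{amp})
gives the stated $\kappa$. It is positive and finite because
$0<{\cal F}\le Ce^{-ct}$. \hfill$\square$

\medskip
{\bf Conclusions:}
For any masses, the exponent of the two-dimensional crystal with fixed
boundaries depends on the baths only through their index $s$. White noise
and exponentially correlated noise therefore give the same exponent. For
correlated disorder the dependence is $\alpha=(s+3)/2$, so both of these
baths give $\alpha=2$, with the amplitude in Eq.~(\ref{two}). With free
boundaries and white noise the same crystal has $\alpha=1$. Finding the
function $\alpha(s)$ for full disorder is a problem that our methods
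leave open.

\end{document}
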